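# The Average Decoding Failure Rate of Quasi-Cyclic MDPC Codes Under Majority Bit Flipping

Claude

*Autonomous unpublished manuscript*

**Abstract—** Chosen-ciphertext security proofs for cryptosystems built on quasi-cyclic moderate-density parity-check (QC-MDPC) codes, such as BIKE, require a bound on the decoding failure rate (DFR) averaged over all keys. Existing estimates for more than one decoding iteration rest on independence assumptions or on models. This paper determines the exponent of the average DFR of the majority bit-flipping decoder, with no such assumption and no rejection of weak keys. For circulant size $r$, column weight $d=\Theta(\sqrt r)$, $\Theta(\sqrt r)$ errors, and any fixed number of iterations greater than one, the average DFR is $\exp(-(1+o(1))\,d\ln\ln\ln\ln r)$.

The upper bound also covers heavier errors. It shows that circulant size $O(\lambda^2/\ln\ln\ln\lambda)$ suffices for a DFR of $2^{-\lambda}$ when the key and error weights are of order $\lambda$. The matching lower bound comes from a family of weak keys and errors that asymptotically contributes far more to the average than near-codewords do.

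**Index Terms—** QC-MDPC codes, BIKE, bit flipping, decoding failure rate, error floor, weak keys.

## I. Introduction

QC-MDPC codes were proposed for public-key encryption in [1] and underlie the BIKE key encapsulation mechanism [2]. Their iterative decoders occasionally fail, and failures reveal the secret key [3]. A proof of chosen-ciphertext security at level $\lambda$ therefore needs a failure probability of at most about $2^{-\lambda}$, averaged over the key [4]. Such probabilities are out of reach of simulation, and NIST identified the absence of a proven upper bound as an open issue for BIKE [5].

This paper treats the asymptotic form of this problem for the basic decoder, which flips in parallel every bit with a majority of unsatisfied checks. Let $r$ be the circulant size, $d$ the column weight, $t=\Theta(d)$ the number of errors, and $\rho=dt/r$ the average number of errors per check. When $\rho=\Omega(1)$ and $\rho=o(\ln\ln\ln r)$, we prove for every fixed number $T\ge2$ of iterations that

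$$\mathrm{DFR}_T=\left(\frac{\rho}{\ln\ln\ln r}\right)^{(1+o(1))d}. \tag{1}$$

The difficulty is that the average includes very rare keys. A key whose support lies in a fixed half of the positions has probability $e^{-O(d)}$, which is much larger than (1). Thus the upper bound cannot assume that the key is pseudorandom. Our main tool shows that the syndrome is still close to a *nonnegative* bias profile, although this profile may be far from constant.

The iterated logarithm has a concrete origin. With probability $e^{-O(d)}$, a run of $d/\ln r$ errors reverses the balance of $d/\ln\ln r$ checks for every bit of a long interval. The other checks of these bits carry too little information to compensate once each of them meets somewhat more than $\ln\ln\ln r$ errors on average. This requires the key to be gathered in roughly a fraction $\rho/\ln\ln\ln r$ of the positions, and (1) is the probability of that event.

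Section II reviews earlier analyses of the DFR. Section III defines the ensemble and proves the approximation of the syndrome.

Section IV derives the upper bound and its consequence for the circulant size. Section V constructs the weak keys and errors that match it, and concludes with the precise form of (1).

Section VI applies the same approximation to the syndrome weight and to the noise of the HQC cryptosystem. Section VII states the conclusions and the limits of the results.

## II. Failure Models, Near-Codewords and Weak Keys

The closest rigorous work is that of Tillich [6]. He bounds the intersections of columns in a random MDPC matrix and deduces that one majority iteration corrects all patterns of $\Omega(\sqrt n\ln\ln n/\ln n)$ errors at length $n$. For $t=\Theta(\lambda)$, this guarantee needs a length of order $(\lambda\ln\lambda/\ln\ln\lambda)^2$. He reaches $\Theta(\sqrt n)$ errors with two iterations by assuming that the decisions of the first iteration are independent. Santini *et al.* [7] give assumption-free bounds for one iteration on a given code.

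A second direction models the decoder. Markov models [8], closed-form estimates for three iterations [9], and refined syndrome-weight distributions [10] provide numerical predictions for cryptographic parameters. In the error floor, failures have been attributed mainly to errors that overlap a *near-codeword*, which is a shifted copy of the support of one circulant [11], [12], [13].

A third direction studies weak keys. Sendrier and Vasseur [14] found that the classes they examined contribute little to the average DFR. Wang, Wang and Wang [15] then showed experimentally that keys and errors with the *gathering property*, whose supports lie mostly in a short interval, contribute substantially. To our knowledge, the order of magnitude of the logarithm of the average DFR was not previously known.

Our upper bound follows the plan of [6], in which the first iteration leaves few errors and the second removes them by an expansion argument of the type in [16]. The independence assumption is replaced by a dense model in the sense of Green and Tao [17], constructed by boosting as in [18], together with Maurey's sampling argument and a Lindeberg replacement. Our lower bound combines the gathering idea of [15] with two further structures, which we call combs and pairs.

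## III. QC-MDPC Codes and the Smoothed Syndrome

Section III-A fixes the ensemble and the decoder. Section III-B splits a circulant into a bounded part and two small parts. Section III-C shows that the bounded parts predict the syndrome.

### A. The ensemble and the decoder

A *key* is a pair $(H_0,H_1)$ of $d$-element subsets of $\mathbb Z_r$, the supports of the two circulants. The check nodes are the elements of $\mathbb Z_r$, and the variable nodes form the set $V=\{0,1\}\times\mathbb Z_r$. The node $v=(b,j)$ lies in *block* $b$ and has neighborhood $N(v)=j+H_b$. For $W\subseteq V$, put $N(W)=\bigcup_{v\in W}N(v)$ and

$$\sigma_W(x)=(-1)^{|\{v\in W:\ x\in N(v)\}|}.$$

If $W$ is the set of erroneous bits, check $x$ is unsatisfied exactly when $\sigma_W(x)=-1$.

**Definition 1 (Average DFR):** Choose $H_0$, $H_1$ and a $t$-element error set $E\subset V$ uniformly and independently. Put $W_0=E$. Obtain $W_{s+1}$ from $W_s$ by changing the membership of every node with more than $d/2$ unsatisfied checks. Then $\mathrm{DFR}_T=\Pr(W_T\ne\emptyset)$. ■

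This is Algorithm 1 of [6] applied to the key distribution of BIKE. The first iteration is governed by the *vote*

$$Z(v)=\sum_{x\in N(v)}\sigma_{E\setminus\{v\}}(x).$$

Whether or not $v\in E$, we have $v\notin W_1$ if $Z(v)>0$, and $v\in W_1$ if $Z(v)<0$.

Write $L_1=\ln r$ and $L_{i+1}=\ln L_i$. Throughout the paper, $r$ is sufficiently large and

$$t=\Theta(d),\qquad \rho=dt/r=\Omega(1),\qquad \rho\le L_3. \tag{2}$$

In particular, $d$ and $t$ are $r^{1/2+o(1)}$. Neither primality of $r$ nor a particular parity of $d$ is needed.

We use the bounded-differences inequality [19]: if a function of $n$ independent variables changes by at most $c$ when one variable changes, then it differs from its mean by at least $y$ with probability at most $2\exp(-2y^2/(nc^2))$.

### B. Decomposition of a circulant

Put $K=r^{1/20}$ and $\theta=1/K$. For real functions on $\mathbb Z_r$, write $\langle f,f'\rangle=\sum_xf(x)f'(x)$ and $\hat f(\xi)=\sum_xf(x)e^{-2\pi i\xi x/r}$.

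**Lemma 1:** There is a family $\mathcal F$ of functions $F:\mathbb Z_r\to[0,Kd/r]$, depending only on $r$ and $d$, with $\sum_xF(x)\le(1+\theta)d$ and $\ln|\mathcal F|=O(K^3L_1)$, such that every $d$-element set $H$ has a decomposition

$$1_H=F+D+R$$

with the following properties:

1. $F\in\mathcal F$.
2. $|\hat D(\xi)|\le2\theta d$ for all $\xi$.
3. $0\le R\le1_H$, and $R$ vanishes outside $S(F)=\{x:F(x)=Kd/r\}$.

*Proof:* Let $\chi(u)=\min\{1,\max\{0,u\}\}$ and $\Psi(u)=\int_0^u\chi$. For a real function $P$ on $\mathbb Z_r$, define

$$F=\frac{Kd}{r}\chi(P),\qquad R=\chi(P-1)\,1_H,\qquad D=1_H-F-R.$$

Property 3 holds for every $P$. Consider the potential

$$\Phi(P)=\frac1d\sum_{h\in H}\bigl[P(h)-\Psi(P(h)-1)\bigr]-\frac Kr\sum_x\Psi(P(x)).$$

We have $\Phi(0)=0$. Also $\Phi\le3/2$, because $u-\Psi(u-1)\le3/2$ and $\Psi\ge0$. Since $\chi$ is 1-Lipschitz, every $\varphi$ with $|\varphi|\le1$ satisfies

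$$\Phi(P+\alpha\varphi)\ge\Phi(P)+\frac\alpha d\langle D,\varphi\rangle-\frac{(K+1)\alpha^2}{2}.$$

Let $\mathcal C$ consist of the functions $\pm\cos(2\pi\xi x/r)$ and $\pm\sin(2\pi\xi x/r)$, and set $\alpha=\theta/(K+1)$. Start from $P=0$. While some $\varphi\in\mathcal C$ has $\langle D,\varphi\rangle>\theta d$, add $\alpha\varphi$ to $P$. Each step increases $\Phi$ by at least $\theta^2/(2K+2)$, so there are at most $3K^2(K+1)$ steps.

At termination, $|\langle D,\varphi\rangle|\le\theta d$ for all $\varphi\in\mathcal C$. This gives property 2, and $\varphi=1$ gives $\sum F\le(1+\theta)d$. Take for $\mathcal F$ all functions $(Kd/r)\chi(P)$ of mass at most $(1+\theta)d$ in which $P$ is a sum of at most $3K^2(K+1)$ members of $\alpha\mathcal C$. ■

Note that $|S(F)|\le2r/K$ and $|D|\le1_H+F$. For each key, fix decompositions $1_{H_b}=F_b+D_b+R_b$. For $v=(b,j)$, let $F_v,D_v,R_v$ be their translates by $j$, so that

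$$1_{N(v)}=F_v+D_v+R_v.$$

Sums of the functions $F_v$ can be described with few bits.

**Lemma 2:** There is a family $\mathcal M$ of nonnegative functions on $\mathbb Z_r$, independent of the key, each with average at most $2\rho$, such that $\ln|\mathcal M|=O(K^5L_1)$ and the following holds. For every key and every list of at most $t$ nodes $v_i$, some $\tilde\mu\in\mathcal M$ satisfies

$$\Bigl|\tilde\mu(x)-\sum_iF_{v_i}(x)\Bigr|\le\theta\qquad\text{for all }x.$$

*Proof:* The zero function serves for the empty list. For a list of length $s\ge1$, sample $u=\lceil K^5\rceil$ entries with replacement. Let $\tilde\mu$ be $s/u$ times the sum of their functions $F_v$. One sample affects $\tilde\mu(x)$ by at most $K\rho/u$. Hence the required inequality fails at a given $x$ with probability at most $2\exp(-2K/\rho^2)<1/r$, and some sample works for all $x$.

The function $\tilde\mu$ is determined by $s$, two members of $\mathcal F$, and $u$ nodes. Its average is at most $(1+\theta)\rho$. Let $\mathcal M$ contain all functions of this form. ■

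We call $\tilde\mu$ a *sketch* of the sum.

### C. Replacing the syndrome by a nonnegative profile

The next theorem holds for every key, however structured.

**Theorem 1:** Fix a key, a set $X\subseteq\mathbb Z_r$, and integers $t'\le t$ and $m\ge1$. Let $v_1,\dots,v_{t'}$ be independent uniform nodes. Put

$$\sigma=\prod_i\bigl(1-2\cdot1_{N(v_i)}\bigr),\qquad \mu=\sum_iF_{v_i},\qquad \mu_A=\sum_{i\in A}F_{v_i},$$

and let $R^*=\max_b\sum_xR_b(x)$. Except with probability $\exp(r^{2/5})(et\theta/m)^m$, there is a set $A$ of fewer than $m$ indices such that

$$\Bigl|\sum_{x\in X}\bigl(\sigma(x)-e^{-2\mu(x)}\bigr)\Bigr|\le O(\sqrt\theta\,dt)+2tR^*+2\sum_{i\in A}|X\cap N(v_i)|+\sum_{x\in X}\min\{1,2\mu_A(x)\}. \tag{3}$$

*Proof:* Let $\sigma_i=\prod_{l\le i}(1-2\cdot1_{N(v_l)})$ and $\tau_i=\prod_{l>i}(1-2F_{v_l})$. Then $0\le\tau_i\le1$, and telescoping $\sigma_i\tau_i$ gives

$$\sigma-\tau_0=-2\sum_i\sigma_{i-1}\tau_i\,(D_{v_i}+R_{v_i}). \tag{4}$$

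Comparing the factors one at a time also gives

$$\Bigl|\tau_i-\exp\Bigl(-2\sum_{l>i}F_{v_l}\Bigr)\Bigr|\le2t(Kd/r)^2\le\theta. \tag{5}$$

Thus replacing $\tau_0$ by $e^{-2\mu}$ costs at most $\theta r=O(\sqrt\theta\,dt)$ in (3). The terms $R_{v_i}$ in (4) contribute at most $2tR^*$. It remains to bound the terms $D_{v_i}$.

The function $\tau_i$ depends on later nodes, and we remove this dependence with sketches. Divide the indices into $O(K^2)$ consecutive batches of at most $\lceil t/K^2\rceil$ indices. Within one batch, the sum in (5) varies by $O(\rho\theta)$. By Lemma 2, one sketch can be assigned to each batch so that

$$|\tau_i-e^{-2\tilde\mu_i}|\le\sqrt\theta, \tag{6}$$

where $\tilde\mu_i$ is the sketch assigned to the batch of $i$. There are at most $\exp(O(K^7L_1))\le\exp(r^{2/5})$ possible assignments.

Fix an arbitrary assignment in advance. Then $f_i=1_X\sigma_{i-1}e^{-2\tilde\mu_i}$ depends only on $v_1,\dots,v_{i-1}$, and $|f_i|\le1$. Parseval's identity gives, for each block $b$,

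$$\sum_j\langle f_i,D_{(b,j)}\rangle^2\le4\theta^2d^2r.$$

Call $i$ *exceptional* if $|\langle f_i,D_{v_i}\rangle|>2\sqrt\theta\,d$. Given the earlier nodes, this has probability at most $\theta$. So there are at least $m$ exceptional indices with probability at most $\binom tm\theta^m\le(et\theta/m)^m$.

After a union bound, every assignment has fewer than $m$ exceptional indices. Let $A$ be the exceptional set of an assignment that satisfies (6).

For $i\notin A$, (6) and $\sum|D_{v_i}|\le3d$ give

$$|\langle1_X\sigma_{i-1}\tau_i,D_{v_i}\rangle|\le5\sqrt\theta\,d.$$

For $i\in A$, the same inner product has absolute value at most $|X\cap N(v_i)|+\langle1_X,\tau_iF_{v_i}\rangle$. Finally, $2\tau_iF_{v_i}=\tau_i-\tau_{i-1}\ge0$, so

$$\sum_{i\in A}2\tau_iF_{v_i}\le\min\{1,2\mu_A\}.$$

Substituting these bounds into (4) proves (3). ■

## IV. An Upper Bound Including All Keys

Sections IV-A and IV-B establish the required properties of the key. Section IV-C shows that two iterations then succeed. In this section,

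$$\gamma=L_2^{-1/8},\qquad\eta=L_2^{-1/100},\qquad k=\lceil dL_2^{1/2}/L_1\rceil.$$

We assume $100\rho\le L_3$, since otherwise the bound to be proved exceeds 1. Note that $(\rho/L_3)^d\ge\exp(-O(dL_4))$.

### A. Checks shared with a small set

**Lemma 3:** Except with probability $\exp(-\Omega(dL_2^{7/8}))$, the key satisfies $|N(v)\cap N(W)|\le\gamma d$ for all $v\in V$ and all $W\subseteq V\setminus\{v\}$ with $|W|\le k$.

*Proof:* Fix $v=(b,j)$ and $W$, and list $H_b$ in random order as $h_1,\dots,h_d$. Suppose that more than $\gamma d$ indices $i$ have $j+h_i\in N(W)$. For each of them, choose a witness $h'\in H_{b'}$ with $j+h_i=j'+h'$ and $(b',j')\in W$. If $b'=b$, then $h'\ne h_i$ because $j'\ne j$.

Color the elements of $H_b$ red or blue at random. With probability at least $1/4$, a given $h_i$ is red and its witness is not a red element of $H_b$. Hence there is a set $A$ of $s=\lceil\gamma d/4\rceil$ such indices, none of whose witnesses is an element of $H_b$ indexed by $A$.

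Now fix $A$, and condition on $H_{1-b}$ and on all $h_i$ with $i\notin A$. These determine a set of at most $kd$ values that must contain every $h_i$ with $i\in A$. The probability of this is at most

$$\bigl(kd/(r-d)\bigr)^s=\exp(-(1-o(1))sL_2).$$

There are at most $2^d(2r+1)^{k+1}=\exp(O(dL_2^{1/2}))$ choices of $A$, $v$ and $W$, while $sL_2\ge dL_2^{7/8}/4$. ■

### B. Checks in level sets

Let $\mathcal Y$ consist of the sets $S(F)$ for $F\in\mathcal F$, and the sets $\{\tilde\mu>\gamma\}$ and $\{\tilde\mu>L_3/20\}$ for $\tilde\mu\in\mathcal M$. This family does not depend on the key, and $\ln|\mathcal Y|=o(d)$.

**Lemma 4:** Except with probability $(90\rho/L_3)^d$, the following hold for all $Y\in\mathcal Y$ and $v\in V$.

1. If $|Y|\le2r/K$, then $|N(v)\cap Y|<\gamma k$.
2. If $|Y|\le rL_1^{-1/2}$, then $|N(v)\cap Y|<\gamma d$.
3. If $|Y|\le40\rho r/L_3$, then $|N(v)\cap Y|<(1-\eta)d$.

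*Proof:* For fixed $Y$ and $v$, and every integer $s\ge1$,

$$\Pr(|N(v)\cap Y|\ge s)\le\binom ds(|Y|/r)^s.$$

Using $\binom ds\le(ed/s)^s$, the first statement fails with probability $\exp(-\Omega(\gamma kL_1))=\exp(-\Omega(dL_2^{3/8}))$. Using $\binom ds\le2^d$, the second fails with probability $\exp(-\Omega(dL_2^{7/8}))$. The third fails with probability at most

$$2^d(40\rho/L_3)^{(1-\eta)d}\le\bigl((80+o(1))\rho/L_3\bigr)^d,$$

because $(L_3/\rho)^\eta\to1$. The union bound over $Y$ and $v$ contributes a factor $e^{o(d)}$. ■

### C. Two iterations

**Theorem 2:** Under (2), for all sufficiently large $r$ and every $T\ge2$,

$$\mathrm{DFR}_T\le(100\rho/L_3)^d.$$

*Proof:* Fix a key satisfying Lemmas 3 and 4. It suffices to show that decoding fails with probability $\exp(-\Omega(dL_2^{1/2}))$. We draw the $t$ errors independently. They are distinct with probability $e^{-O(\rho)}$, so conditioning on distinctness does not affect such a bound.

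For a $k$-element set $J\subset V$, let $X_J$ be the set of checks adjacent to exactly one node of $J$. By Lemma 3, each node of $J$ has at least $(1-\gamma)d$ checks in $X_J$.

Apply Theorem 1 with $m=30k$ to every $X_J$ and to every list obtained by deleting at most $k$ of the errors. Since $t/k=O(L_1)$, the total exceptional probability is at most

$$(2r)^k\Bigl(\frac{et}k\Bigr)^k\exp(r^{2/5})\Bigl(\frac{et\theta}{30k}\Bigr)^{30k}=r^{-(1/2-o(1))k}=\exp(-\Omega(dL_2^{1/2})).$$

Assume from now on that all these instances of (3) hold and that the errors are distinct. We claim that $|W_1|<k$.

Suppose instead that $J\subseteq W_1$ has $k$ elements. Put $X=X_J$ and $\sigma=\sigma_{E\setminus J}$. For $v\in J$ we have $Z(v)\le0$, and $\sigma_{E\setminus\{v\}}=\sigma$ on $N(v)\cap X$. At most $\gamma d$ checks of $v$ lie outside $X$. Summing over $v\in J$ gives

$$\sum_{x\in X}\sigma(x)\le\gamma kd. \tag{7}$$

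Consider (3) for $X$ and the list $E\setminus J$. Each term on its right side is $O(\gamma kd)$:

- The first is $o(\gamma kd)$, because $\sqrt\theta=r^{-1/40}$.
- For the second, $R_b$ is at most 1 and is supported on $H_b\cap S(F_b)$. Lemma 4(1) gives $R^*<\gamma k$.
- For the third, each $v_i$ lies outside $J$. Lemma 3 bounds this term by $60\gamma kd$.
- For the fourth, take a sketch $\tilde\mu_A$ of $\mu_A$ and let $Y_A=\{\tilde\mu_A>\gamma\}$. On $Y_A$ we have $\mu_A>\gamma/2$, and $\sum_x\mu_A(x)\le60kd$. Hence $|Y_A|\le120kd/\gamma\le rL_1^{-1/2}$. Lemma 4(2) gives $|X\cap Y_A|\le\gamma kd$, and outside $Y_A$ we have $2\mu_A\le3\gamma$.

Together with (7), this yields

$$\sum_{x\in X}e^{-2\mu(x)}=O(\gamma kd)=O(kdL_2^{-1/8}). \tag{8}$$

On the other hand, take a sketch $\tilde\mu$ of $\mu$ and let $Y=\{\tilde\mu>L_3/20\}$. Markov's inequality gives $|Y|\le40\rho r/L_3$. By Lemma 4(3), every $v\in J$ has at least $(\eta-\gamma)d$ checks in $X\setminus Y$. At each of these checks, $e^{-2\mu}\ge e^{-2\theta}L_2^{-1/10}$. Therefore

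$$\sum_{x\in X}e^{-2\mu(x)}\ge(1-o(1))\,kd\,L_2^{-11/100}.$$

This contradicts (8), since $11/100<1/8$, and proves the claim.

Now apply Lemma 3 to $W_1\setminus\{v\}$. In the second iteration, every node of $W_1$ has at least $(1-\gamma)d$ unsatisfied checks, and every other node has at most $\gamma d$. Hence $W_2=\emptyset$, and later iterations change nothing. ■

**Corollary 1:** Let $d$ and $t$ be $\Theta(\lambda)$. There is a constant $C$ such that, for large $\lambda$, two iterations achieve $\mathrm{DFR}_2\le2^{-\lambda}$ whenever $r=O(\lambda^2)$ and $r\ge C\lambda^2/\ln\ln\ln\lambda$.

*Proof:* Here $L_3\sim\ln\ln\ln\lambda$, so $\rho/L_3=O(1/C)$. For large $C$, (2) holds and the bound of Theorem 2 is at most $2^{-\lambda}$. ■

## V. A Matching Lower Bound

Fix $T\ge2$, and suppose in addition to (2) that $\omega=L_3/\rho\to\infty$. Implied constants may now depend on $T$.

Section V-A defines a distribution on keys and errors and compares it with the uniform distribution. Sections V-B through V-D show that decoding fails with probability $1-o(1)$ under this distribution. Section V-E combines the two bounds. All intervals consist of integers and are reduced modulo $r$.

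### A. Pairs, combs and gathered errors

Put $\kappa=\omega\ln^2\omega$ and $a=\lfloor d/L_1\rfloor$. Choose an odd integer $n\sim r/(\kappa da)$, and put

$$\ell=na,\qquad g=\lfloor\ell/(100T)\rfloor.$$

Then $n=L_1^{1-o(1)}$ and $n\le L_1$. Both $\ell$ and $g$ are $\Theta(r/(\kappa d))$, and $a=o(g)$.

**Definition 2 (Pair and Comb):** A *pair* with anchor $x$ consists of one uniform point in each of $[x,x+g)$ and $[x+g,x+2g)$. A *comb* with anchor $x$ consists of one uniform point in each interval $[x+sa,x+(s+1)a)$, $0\le s<n$. Pairs and combs are called *cells*. ■

Choose an integer $n_c\sim d/(nL_2)$ with the parity of $d$. Put $q=nn_c\sim d/L_2$ and $n_p=(d-q)/2$. All the random choices below are independent.

*The set $H_0$* is the union of $n_p$ pairs and $n_c$ combs. Each cell has its own interval, called its *zone*, and its anchor is uniform in the middle third of that zone.

- The zones of the pairs have length $3\Delta$, where $\Delta=100T\ell$. They tile $[0,B)$, where $B=3n_p\Delta=\Theta(r/\kappa)$.
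- The zones of the combs have length $3\Delta'$, where $\Delta'=\lceil L_1^{2/3}\rceil\ell$. They are consecutive and start at $10B$. Their total length is $o(B)$.

Write $H^{\rm p}$ for the set of pair points and $H^{\rm c}$ for the set of comb points.

*The set $H_1$* has one uniform point in each of $d$ disjoint intervals of length $\lfloor r/d\rfloor$. Each of its points is regarded as a cell of its own.

*The errors* all lie in block 0 and are of three kinds.

- The *run* $I=[0,a)$ is entirely in error. We abbreviate $\sigma_{\{0\}\times I}$ to $\sigma_I$.
- Put $t_g=\lfloor t/\ln\omega\rfloor$ and $w=\lceil2B/t_g\rceil$. Tile $[-t_gw,0)\cup[a,a+t_gw)$ by $2t_g$ intervals of length $w$, and place one uniform error in each. These *gathered* errors lie in $[-3B,4B]$, and their intervals cover $[-2B,2B]\setminus I$.
- The remaining errors are uniform in disjoint intervals of length $w'=\lfloor r/(4t)\rfloor$ inside $[r/3,2r/3]$, one in each interval.

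Every interval in which a point is sampled has length at least $a$. The quantity $\Lambda=d/w=\Theta(L_3\ln\omega)$ satisfies

$$\Lambda/L_3\to\infty,\qquad\Lambda=o(L_2). \tag{9}$$

**Lemma 5:** Every triple $(H_0,H_1,E)$ has probability at most $\exp(d\ln\kappa+O(d))$ times its probability in Definition 1.

*Proof:* Given the anchors, the sampling intervals for each of the three sets are disjoint. So every triple has probability at most

$$g^{-2n_p}\,a^{-q}\,\lfloor r/d\rfloor^{-d}\,w^{-2t_g}\,(w')^{-(t-a-2t_g)}.$$

Its probability in Definition 1 is at least $(d/(er))^{2d}(t/(2er))^t$.

In the logarithm of the ratio, the pairs contribute $2n_p\ln(er/(dg))\le d\ln\kappa+O(d)$. The combs contribute $O(qL_2)$, the run $O(aL_1)$, and the gathered errors $O(t_g\ln\kappa)$. Each of these three is $O(d)$. Every other point contributes $O(1)$. ■

### B. Interactions between cells

Put $U=[-(T+1)\ell,(T+1)\ell]$. For $Y\subseteq U$ and $v=(b,j)$, call $h\in H_b$ *$Y$-disturbed for $v$* if $j+h\in Y+h'$ for some $h'\in H_0$ whose cell differs from that of $h$. Let $\Gamma_v(Y)$ be the number of such $h$.

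**Lemma 6:** With probability $1-o(1)$, the key has the following properties.

1. For every $v$, we have $\Gamma_v(U)\le d/4$ and $\Gamma_v(I)\le dL_1^{-1/2}$.
2. If $v\ne v'$ and $v'$ is in block 0, then $|N(v)\cap N(v')|\le L_1^2$.
3. For every $j\in[\ell/20,\ell/10]$, we have $\sum_{h\in H^{\rm c}}\sigma_I(j+h)\le-q/6$.

*Proof:* 1) For a cell $C$ of $H_0$, the set $U+C$ lies in the zone of $C$. Condition on the cell containing $h$. The point $j+h$ lies in at most one zone, so at most one other cell $C$ can disturb $h$.

By the uniform choice of its anchor, $j+h\in U+C$ has probability at most $(2T+4)\ell/\Delta\le1/25$. The event $j+h\in I+C$ has probability at most $2a/\Delta$ for a pair and $2\ell/\Delta'$ for a comb. Both are $O(L_1^{-2/3})$. Thus the means of $\Gamma_v(U)$ and $\Gamma_v(I)$ are at most $d/25$ and $O(dL_1^{-2/3})$.

Resampling a cell changes either count by at most the size of that cell plus the number of points of $N(v)$ in its zone, if it has one. This is $O(L_1^2)$, because a zone has length $O(L_1^2a)$ and the key points are sampled in disjoint intervals of length at least $a$. A deviation of $d/L_1$ therefore has probability $\exp(-\Omega(d/L_1^6))$. Take a union bound over $v$.

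2) Condition on the anchors, so that all key points are independent. The intersection counts the solutions of $h-h'=z$ with $h\in H_b$ and $h'\in H_0$, where $z$ is fixed and $z\ne0$ if $b=0$. Summed over all choices of two distinct sampled points, the probability of this equation is at most $d/a\le2L_1$.

Each point occurs in at most two solutions. So $L_1^2$ solutions include $s=\lceil L_1^2/3\rceil$ solutions with no point in common. By independence, this has probability at most $(2L_1)^s/s!=o(1/r)$. Take a union bound over $b$ and $z$.

3) Consider one comb $C$, with anchor $x$ and points $y_0,\dots,y_{n-1}$, and put

$$\sigma_{I,C}(z)=(-1)^{|C\cap(z-I)|}.$$

For $i\le0.9n-1$, write $j+y_i=x+sa+u$ with $0\le u<a$. Since $2a\le j\le\ell/10$, we have $i+2\le s\le n-1$. Moreover, $u$ is uniform.

Only $y_s$ and $y_{s-1}$ can lie in $j+y_i-I$. Given $y_i$, they do so independently, with probabilities $(u+1)/a$ and $1-(u+1)/a$. Hence

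$$\mathbb E\,\sigma_{I,C}(j+y_i)=-\mathbb E\bigl(1-2(u+1)/a\bigr)^2=-\tfrac13+o(1).$$

Each of the other $0.1n+O(1)$ points contributes at most 1. So $\sum_{h\in C}\sigma_{I,C}(j+h)$ has mean at most $-(1/5-o(1))n$.

The combs are independent. Except with probability $\exp(-\Omega(n_c))$, the sum over all combs is thus at most $-0.19q+o(q)$, and we take a union bound over $j$. Finally, $\sigma_I(j+h)=\sigma_{I,C}(j+h)$ unless $h$ is $I$-disturbed for $(0,j)$. By part 1, this exception changes the sum by $o(q)$. ■

### C. The first iteration

**Lemma 7:** For a key satisfying Lemma 6, with probability $1-o(1)$ over the errors,

$$\{0\}\times[\ell/20,\ell/10]\ \subseteq\ W_1\ \subseteq\ \{0\}\times[-2\ell,2\ell].$$

*Proof:* Fix a node $v$ that lies in the left-hand set or outside the right-hand set. Then $v$ is not in the run. For the independent errors $v_i$ outside the run, put

$$p_i(x)=\Pr\bigl(v_i\ne v,\ x\in N(v_i)\bigr),\qquad p=\sum_ip_i,\qquad\beta=\prod_i(1-2p_i).$$

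Then

$$\mathbb E\,Z(v)=\sum_{x\in N(v)}\sigma_I(x)\beta(x). \tag{10}$$

An interval of length $y\ge a$ contains $O(y/a)$ points of $x-H_0$. Hence $p_i=O(1/a)$ and $\beta=\exp(-(2+o(1))p)$. Using (9), we obtain three estimates.

- For every $x$, we have $p(x)\le d/w+d/w'=O(\Lambda)$. So $\beta(x)\ge L_1^{-o(1)}$.
- For $x\in[0,B+\ell]$, the set $x-H^{\rm p}$ lies in $[-2B,2B]$ and has at most two points in $I$. Allowing also for $v$, we get $p(x)\ge(2n_p-3)/w=(1-o(1))\Lambda$. So $\beta(x)=o(1/L_2)$.
- For $x\in[10B,12B]$, the set $x-H^{\rm p}$ meets no error interval, and $x-H^{\rm c}$ meets only those of the gathered errors. Thus $p(x)\le q/w=o(1)$ and $\beta(x)=1-o(1)$.

Suppose that $v=(0,j)$ with $j\in[\ell/20,\ell/10]$. The second estimate applies on $j+H^{\rm p}$, and the third applies on $j+H^{\rm c}$. By (10) and Lemma 6(3),

$$\mathbb E\,Z(v)\le o(d/L_2)-q/6+o(q)\le-q/7.$$

Suppose instead that $v=(b,j)$ lies outside $\{0\}\times[-2\ell,2\ell]$. A cell has diameter less than $\ell$, so $j+h\in I+h'$ is impossible when $h$ and $h'$ share a cell. Thus $\sigma_I=1$ on all but $\Gamma_v(I)$ checks of $v$. By the first estimate and Lemma 6(1),

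$$\mathbb E\,Z(v)\ge dL_1^{-o(1)}-dL_1^{-1/2}\ge dL_1^{-1/4}.$$

By Lemma 6(2), resampling one error changes $Z(v)$ by at most $4L_1^2$. A deviation of $d/L_1$ has probability $\exp(-\Omega(d/L_1^6))$. With probability $1-o(1)$, all the votes considered therefore have the sign of their mean. ■

### D. The later iterations

The pairs cancel each other's contributions inside an interval of errors, so the decoder can erode such an interval only from its ends.

**Lemma 8:** If the conclusions of Lemmas 6 and 7 hold, then $W_T\ne\emptyset$.

*Proof:* Put $I_s=[\ell/20+2g(s-1),\ \ell/10-2g(s-1)]$. We prove by induction that

$$\{0\}\times I_s\ \subseteq\ W_s\ \subseteq\ \{0\}\times[-(s+1)\ell,(s+1)\ell]\qquad(1\le s\le T).$$

Lemma 7 is the case $s=1$. Assume the statement for some $s<T$, so that $W_s\subseteq\{0\}\times U$.

Let $v=(b,j)$ lie outside $\{0\}\times[-(s+2)\ell,(s+2)\ell]$. An unsatisfied check $j+h$ of $v$ equals $j'+h'$ with $(0,j')\in W_s$ and $h'\in H_0$. The points $h$ and $h'$ cannot share a cell, since that would force $b=0$ and $|j-j'|<\ell$. Hence $h$ is $U$-disturbed for $v$. There are at most $d/4$ such checks, so $v$ is not flipped and stays outside $W_{s+1}$.

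Now let $v=(0,j)$ with $j\in I_{s+1}$. Suppose that $h$ belongs to a pair $\{h,h'\}$ and is not $U$-disturbed for $v$. The only nodes of $W_s$ that can be adjacent to $j+h$ are $(0,j)$ and $(0,j+h-h')$. Both belong to $W_s$, because $|h-h'|<2g$. So this check is satisfied. Thus $v$ has at most $q+d/4<d/2$ unsatisfied checks and remains in $W_{s+1}$.

This completes the induction. The interval $I_T$ is nonempty because $4gT\le\ell/25$. ■

### E. Summary for the average DFR

**Theorem 3:** Fix $T\ge2$. Suppose that $t=\Theta(d)$, $\rho=\Omega(1)$ and $\omega=L_3/\rho\to\infty$. Then

$$d\bigl(\ln\omega-\ln100\bigr)\ \le\ -\ln\mathrm{DFR}_T\ \le\ d\bigl(\ln\omega+2\ln\ln\omega+O(1)\bigr).$$

In particular, if $d$ and $t$ are $\Theta(\sqrt r)$, then

$$\mathrm{DFR}_T=\exp\bigl(-(1+o(1))\,d\ln\ln\ln\ln r\bigr).$$

*Proof:* The first inequality is Theorem 2. By Lemmas 6–8, decoding fails with probability $1-o(1)$ under the distribution of Section V-A. Lemma 5 then gives $\mathrm{DFR}_T\ge\exp(-d\ln\kappa-O(d))$, and $\ln\kappa=\ln\omega+2\ln\ln\omega$. ■

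**Remark 1:** A key has $2r$ near-codewords, each with $d$ nodes. For fixed $\varepsilon>0$, the error meets one of them in at least $\varepsilon d$ nodes with probability at most

$$2r\cdot2^d(t/2r)^{\varepsilon d}=\exp(-\Omega(d\ln r)).$$

By Theorem 3, such errors account for a vanishing fraction of the average DFR of this decoder. This does not conflict with their importance for individual keys at practical lengths [13].

## VI. Discussion for the Syndrome Weight

Bombar, Resch and Wiedijk [20] asked for further theoretical evidence that the weight of a sum of products of sparse cyclic polynomials is concentrated, as the analysis of HQC assumes. Related work on this weight includes [10] and [21]. Theorem 1 bounds its upper tail in the fixed-weight model.

**Corollary 2:** Let $d$ and $t$ be $\Theta(\sqrt r)$, and fix $\varepsilon>0$. For a uniform key and a uniform error, the syndrome has weight greater than $\bigl(\tfrac12(1-e^{-2\rho})+\varepsilon\bigr)r$ with probability $\exp(-\Omega(\sqrt r\ln r))$.

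*Proof:* Let $m=\lceil\varepsilon'd\rceil$ for a small constant $\varepsilon'>0$. As in Lemma 4(1), $R^*<m$ except with probability

$$2|\mathcal F|\bigl(2ed/(Km)\bigr)^m=\exp(-\Omega(dL_1)).$$

Apply Theorem 1 with $X=\mathbb Z_r$. Its exceptional probability is also $\exp(-\Omega(dL_1))$, and conditioning on distinct errors costs a constant factor. The right side of (3) is $O(\varepsilon'r)+o(r)$.

The average of $\mu$ is at most $(1+\theta)\rho$. Jensen's inequality therefore gives $\sum_xe^{-2\mu(x)}\ge re^{-2(1+\theta)\rho}$. The syndrome weight is $\tfrac12(r-\sum_x\sigma(x))$, so a sufficiently small $\varepsilon'$ gives the result. ■

The HQC noise has the form $xr_2+yr_1+e$, where $x,y$ have weight $d$, the polynomials $r_1,r_2$ have weight $t/2$, and $e$ has weight $O(\sqrt r)$. Its first two terms form a syndrome conditioned on an even split of the errors between the blocks, an event of probability $\Omega(t^{-1/2})$. Hence Corollary 2 applies to it. Every single outcome has probability $\exp(-O(\sqrt r\ln r))$, so the order of the exponent is optimal whenever the event can occur.

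## VII. Conclusion

We determined the exponent of the key-averaged failure rate of majority bit flipping for QC-MDPC codes, for every fixed number of iterations greater than one. Two iterations meet the $2^{-\lambda}$ correctness requirement at circulant size $o(\lambda^2)$, without independence assumptions or key filtering. The exponent is attained by gathered keys, and it exceeds the order of $d$ only by an iterated logarithm.

The results are asymptotic and give no numerical bound for the published BIKE parameters. They concern the majority threshold, whereas the decoders specified for BIKE choose their thresholds from the syndrome weight. Theorem 2 allows any number $T\ge2$ of iterations, but the lower bound requires $T$ to be fixed. Whether adaptive thresholds or an unbounded number of iterations can improve the exponent remains open.
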